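\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Ll}{\mathfrak{l}}
\newcommand{\Lr}{\mathfrak{r}}
\newcommand{\Ls}{\mathfrak{s}}
\newcommand{\Lz}{\mathfrak{z}}
\newcommand{\Lsl}{\mathfrak{sl}}
\newcommand{\Lso}{\mathfrak{so}}
\newcommand{\Lsp}{\mathfrak{sp}}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\saff}{\mathfrak{saff}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\phi}{\varphi}

\begin{document}

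\title[Linearization of Poisson structures]{Linearization of Poisson structures with perfect linear part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Weinstein's linearization problem for Poisson structures whose linear part is a perfect
Lie algebra. We prove that the special affine Lie algebra $\saff(n)$ is formally and analytically
non-degenerate for all $n\ge 3$, and that its enveloping algebra is rigid. So neither property forces
a perfect Lie algebra to be semisimple. Conversely we show that, with at most fourteen exceptions,
these are the only non-degenerate complex perfect Lie algebras with simple Levi subalgebra and
nonzero abelian radical. We also obtain continuous families of non-solvable, formally non-degenerate
Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

If a Poisson structure vanishes at a point, then its linear part defines a Lie algebra $\Lg$. A basic
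question of the local theory is whether the higher order terms can be removed by a change of
coordinates. Weinstein \cite{WEI} called $\Lg$ {\it non-degenerate} if this is possible for every
Poisson structure with linear part $\Lg$, and raised the problem of finding the non-degenerate Lie
algebras. He showed that semisimple Lie algebras are formally non-degenerate, and Conn \cite{CON}
proved that they are analytically non-degenerate. Few other examples are known. There are solvable ones
of small dimension \cite{DUF}, and one may add a one-dimensional center to a semisimple Lie algebra.
Dufour and Zung \cite{DZ1} proved that the affine Lie algebra $\aff(n)=\mathfrak{gl}_n\ltimes K^n$ is
non-degenerate. Accounts of the problem can be found in \cite{DZ2} and \cite{FEM}.

The natural class beyond the semisimple Lie algebras is the class of perfect Lie algebras. As far as we
know, it has been open whether a perfect non-degenerate Lie algebra must be semisimple. Weinstein's proof
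rests on the second Whitehead lemma, and this lemma fails for every perfect Lie algebra which is not
semisimple \cite{ZUS}. The first candidates are the special affine Lie algebras
$\saff(n)=\Lsl_n\ltimes K^n$ and the Euclidean Lie algebras $\Lso_n\ltimes K^n$. Dufour and Zung showed
that the smallest perfect members of both series, $\saff(2)$ and $\Lso_3\ltimes K^3$, are degenerate.
The same question arises for {\it strongly rigid} Lie algebras, those whose enveloping algebra has only
trivial formal deformations. Bordemann, Makhlouf and Petit \cite{BMP} related them to the linearization
problem and classified them up to dimension $6$.

We answer both questions in the negative. For $n\ge 3$ the perfect Lie algebra $\saff(n)$ is strongly
rigid, and it is formally and analytically non-degenerate. This remains true if an arbitrary semisimple
summand is added, see Corollary \ref{rigid} and Theorem \ref{analytic}. In fact we compute the
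Poisson cohomology of $\saff(n)$ in all degrees. The plan of combining the Levi normal form with the
Hamiltonian vector fields of the invariants of the Levi subalgebra and the Poincar\'e lemma is the one
used for $\aff(n)$ in \cite{DZ1}. For $\saff(n)$ one has to deal in addition with a Casimir function
and an outer derivation. We will see that the obstruction found for $\saff(2)$ exists for every $n$,
but lies in cohomological degree $n$.

We then prove a converse. Let $\Lg=\Ls\ltimes V$ be a complex perfect Lie algebra, with $\Ls$ simple
and $V\neq 0$ abelian. If $\Ls$ has rank at least $8$, then $\Lg$ is non-degenerate if and only if it is
special affine. In smaller rank the only non-degenerate ones are again the $\saff(n)$ with $n\ge 3$,
apart from fourteen explicit modules which we do not decide, see Theorem \ref{class}. In particular all
Euclidean Lie algebras with $n\ge 3$ are degenerate. In the last section we determine the formally
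non-degenerate Lie algebras which are built from several affine blocks of size at least $3$.
Weinstein's problem for arbitrary Lie algebras remains open.

\section{Preliminaries}

Lie algebras are finite-dimensional over $K=\R$ or $K=\C$. We view the symmetric algebra $S\Lg$ as the
algebra of polynomial functions on $\Lg^*$, and write $\pi_0$ for the linear Poisson bivector on $\Lg^*$.

\begin{defi}
A Lie algebra $\Lg$ is {\it formally non-degenerate} if every formal Poisson structure on $\Lg^*$
which vanishes at $0$ and has linear part $\pi_0$ is transformed into $\pi_0$ by a formal change of
coordinates. It is {\it analytically non-degenerate} if the same holds for analytic germs.
\end{defi}

We will call $\Lg$ {\it degenerate} if there is an analytic Poisson structure with linear part $\pi_0$
which is not even formally linearizable. Then $\Lg$ has neither of the two properties.

The polynomial polyvector fields on $\Lg^*$, with the Schouten bracket $[\pi_0,\cdot\,]$ as
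differential, form the Chevalley--Eilenberg complex of $\Lg$ with values in $S\Lg$. The {\it degree} of a
homogeneous polyvector field is the degree of its coefficients. The next lemma is standard.

\begin{lem}\label{formal}
If $H^2(\Lg,S^k\Lg)=0$ for all $k\ge 2$, then $\Lg$ is formally non-degenerate. If a Poisson structure
$\pi=\pi_0+\pi_k+\pi_{k+1}+\cdots$, with $k\ge 2$ and $\pi_j$ of degree $j$ for $j\ge k$, is formally
linearizable, then $\pi_k$ is a coboundary.
\end{lem}

\begin{proof}
The lowest nonlinear term of a Poisson structure is a cocycle. If it is a coboundary $L_Y\pi_0$, then the
flow of $-Y$ removes it. Iterating this gives the first claim.

Now let $\phi^*\pi_0=\pi$. The linear part of $\phi$ preserves $\pi_0$, so we may assume that
$\phi={\rm id}+Y_j+\cdots$ with $Y_j$ of degree $j\ge 2$. Then $\pi=\pi_0+L_{Y_j}\pi_0+\cdots$. If
$j<k$, the flow of $Y_j$ preserves $\pi_0$, and we can increase $j$ by passing to $\exp(-Y_j)\circ\phi$.
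Hence we may take $j=k$, and then $\pi_k=L_{Y_k}\pi_0$.
\end{proof}

Let $\Lg=\Ll\ltimes\Lr$ be a Levi decomposition. The $\Ll$-invariant polyvector fields on
$\Lg^*=\Ll^*\times\Lr^*$ which are tangent to $\Lr^*$ form a subcomplex
$C^k=(\Lambda^k\Lr^*\otimes S\Lg)^{\Ll}$. By Hochschild and Serre \cite{HOS} we have
\begin{equation}\label{hs}
H^*(\Lg,S\Lg)\cong H^*(\Ll)\otimes H^*(C).
\end{equation}
Since $H^1(\Ll)=H^2(\Ll)=0$, the inclusion of $C$ induces an isomorphism on $H^k$ for $k\le 2$.

Suppose that $\Lr=V$ is abelian, and put $W=V^*$. Then $C^k$ consists of the equivariant polynomial maps
$\Ll^*\times W\to\Lambda^kW$, $(x,p)\mapsto F(x,p)$. Let $(e_a)$ be a basis of $\Ll$ and $(x_a)$ the
corresponding coordinates on $\Ll^*$. Denote by $\rho_a$ the vector field $p\mapsto -e_a\cdot p$ on $W$,
so that $\{x_a,v\}=\rho_a(v)$ for $v\in V$. Up to sign the differential of $C$ is
\begin{equation}\label{delta}
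\delta F=\sum_a\rho_a\wedge\frac{\partial F}{\partial x_a}.
\end{equation}
For $f\in C^0$ this is the Hamiltonian vector field $\{f,\cdot\,\}$, and for $Y\in C^1$ it is $L_Y\pi_0$.
If $F\in C^k$ is homogeneous of degree $m$ in $p$, we call $m-k$ its {\it weight}. The differential
preserves both degree and weight.

For any Poisson structure $\pi$ write $X_f=\{f,\cdot\,\}$. For a vector field $Y$ the Leibniz rule gives
\begin{equation}\label{lie}
L_{fY}\pi=f\,L_Y\pi+X_f\wedge Y.
\end{equation}
Finally we need the analytic Levi decomposition of Zung \cite{ZUN}.

\begin{thm}\label{zung}
Let $\pi$ be an analytic Poisson structure which vanishes at $0$ and has linear part
$\Lg=\Ll\ltimes\Lr$. After an analytic change of coordinates tangent to the identity we have
$\{y,z\}=[y,z]$ for all $y\in\Ll$ and $z\in\Lg$.
\end{thm}

\section{Cohomology of the special affine Lie algebra}

In this section and the next, $\Lg=\Ls\oplus\saff(n)$ with $n\ge 2$ and $\Ls$ semisimple or zero.
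So $\Ll=\Ls\oplus\Lsl_n$. We identify $\Lsl_n$ with its dual by the trace form, and we may take for $W$
the natural module $K^n$. By Chevalley's theorem $S(\Ls)^{\Ls}$ is a polynomial ring $K[c]$ on a system
$c$ of homogeneous generators. For $x\in\Lsl_n$ and $p\in K^n$ put
\[
t_i=\frac{\tr(x^{i+1})}{i+1}\quad (1\le i\le n-1),\qquad P=\det(p,xp,\ldots,x^{n-1}p).
\]
Let $E$ be the Euler vector field of $W$, that is $E(x,p)=p$, and let
\[
H_i=\delta t_i=-\Bigl(x^i-\frac{\tr(x^i)}{n}\Bigr)p .
\]
Clearly $\delta c=\delta E=\delta H_i=0$. We also have $\delta P=0$. Indeed, the Hamiltonian flow of
$v\in V$ fixes $p$ and adds to $x$ a multiple of the traceless part of the matrix $p\otimes v$. This changes
$x^ip$ only by a linear combination of $p,\ldots,x^{i-1}p$, so it preserves $P$.

\begin{lem}\label{free}
The functions $c,t,P$ are algebraically independent. For $0\le k\le n-1$ the space $C^k$ is a free module
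over $R=K[c,t,P]$, and the $k$-fold exterior products of $E,H_1,\ldots,H_{n-1}$ form a basis.
\end{lem}

\begin{proof}
The summand $\Ls$ only contributes the tensor factor $K[c]$, so we may assume that $\Ls=0$, and also that
$K=\C$. Let $U$ be the open set $P\neq 0$, and let $M$ be the matrix with columns $p,xp,\ldots,x^{n-1}p$.
The map
\[
U\to GL_n\times\C^{n-1},\qquad (x,p)\mapsto (M,t)
\]
is an isomorphism. For $p$ is the first column of $M$, and $M^{-1}xM$ is the companion matrix of the
characteristic polynomial of $x$, whose coefficients determine and are determined by $t$. The group $SL_n$
acts by left multiplication on $M$. Hence the invariant regular functions on $U$ form the ring
$\C[t,P,P^{-1}]$, and $t,P$ are algebraically independent.

The vector fields $E,H_1,\ldots,H_{n-1}$ are invariant, linear in $p$, and form a basis of $W$ at every
point of $U$. So every $F\in C^k$ is a unique linear combination of their $k$-fold products, with
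coefficients in $\C[t,P,P^{-1}]$. We may assume that $F\neq 0$ is homogeneous of degree $m$ in $p$.
Equivariance under the center of $SL_n$ gives $m=k+jn$ for an integer $j$. Since $m\ge 0$ and $k<n$,
we have $j\ge 0$. The coefficients of $F$ have degree $jn$ in $p$, so they lie in $P^j\,\C[t]$.
\end{proof}

\begin{thm}\label{coh}
Let $\Lg=\Ls\oplus\saff(n)$ with $n\ge 2$, and let $\omega$ be a generator of $\Lambda^nW$. Then
\[
H^0(C)=K[c,P],\qquad H^1(C)=K[c,P]\,E,\qquad H^n(C)=K[c,t]\,\omega,
\]
and $H^k(C)=0$ for all other $k$. This determines $H^*(\Lg,S\Lg)$ by \eqref{hs}.
\end{thm}

\begin{proof}
Let $\CA\subseteq C$ be the exterior algebra over $R$ generated by $E$ and the $H_i$. For $f\in R$ we have
$\delta f=\sum_i(\partial f/\partial t_i)H_i$. Identifying $H_i$ with $dt_i$, we see that $\CA$ is the
tensor product of the polynomial de Rham complex in the variables $t$ and the algebra
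$K[c,P]\otimes\Lambda(E)$ with zero differential. By the Poincar\'e lemma
$H^*(\CA)=K[c,P]\otimes\Lambda(E)$.

By Lemma \ref{free} we have $\CA^k=C^k$ for $k\le n-1$, so $H^k(C)=H^k(\CA)$ for these $k$. Since
$\Lambda^nW$ is a trivial module, $C^n=R\,\omega$. Moreover $H^n(\CA)=0$, so that
$\delta C^{n-1}=\CA^n=PR\,\omega$. This gives $H^n(C)$.
\end{proof}

\begin{cor}\label{rigid}
Let $\Lg=\Ls\oplus\saff(n)$ with $n\ge 3$. Then $H^2(\Lg,S\Lg)=0$. The perfect Lie algebra $\Lg$ is
formally non-degenerate, and every formal associative deformation of $U(\Lg)$ is trivial.
\end{cor}

\begin{proof}
The first two claims follow from Theorem \ref{coh} and Lemma \ref{formal}. The Hochschild cohomology
$HH^2(U(\Lg),U(\Lg))$ equals $H^2(\Lg,U(\Lg))$ for the adjoint action, and $U(\Lg)\cong S\Lg$ as a
$\Lg$-module by symmetrization. So it vanishes, and $U(\Lg)$ is rigid by \cite{GER}.
\end{proof}

\section{Analytic linearization}

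We first extend Lemma \ref{free} to convergent series.

\begin{lem}\label{conv}
Let $k\le n-1$, and let $F$ be an analytic germ whose homogeneous Taylor terms $F_d$ lie in $C^k$. Then
the coefficients of $F$ in the basis of Lemma \ref{free} are convergent power series in $c,t,P$.
\end{lem}

\begin{proof}
We may complexify. Fix a basis element, and let $f_d\in R$ be the corresponding coefficient of $F_d$. The
$F_d$ are uniformly bounded on a small ball around $0$. Choose inside it a closed ball $B$ on which
$P\neq 0$. By Cramer's rule the $f_d$ are uniformly bounded on $B$. The image of $B$ under $(c,t,P)$
contains a polydisc, because these functions are algebraically independent. As a polynomial in $c,t,P$,
the function $f_d$ has degree at most $d$. By the Cauchy estimates its coefficients are therefore
$O(N^d)$ for some constant $N$. A monomial of degree $q$ in $c,t,P$ occurs in at most one $f_d$, and then
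$d\le N'(q+1)$ for a constant $N'$. Hence $\sum_d f_d$ converges near $0$.
\end{proof}

\begin{thm}\label{analytic}
For $n\ge 3$ the Lie algebra $\Ls\oplus\saff(n)$ is analytically non-degenerate.
\end{thm}

\begin{proof}
Let $\pi$ be an analytic Poisson structure with this linear part. By Theorem \ref{zung} we may assume that
$\pi=\pi_0+\Phi$ with $\Phi$ tangent to $W$. The Hamiltonian vector fields of the elements of $\Ll$ are
the same for $\pi$ and $\pi_0$, and they preserve both. So $\Phi$ is $\Ll$-invariant. Since $2\le n-1$,
Lemma \ref{conv} gives
\begin{equation}\label{normal}
\pi=\pi_0+\beta+\sum_i\alpha_i\,H_i\wedge E,\qquad \beta=\sum_{i<j}\beta_{ij}\,H_i\wedge H_j,
\end{equation}
with analytic functions $\alpha_i,\beta_{ij}$ of $c,t,P$. The $H_i$ commute with each other and annihilate
$c,t,P$, while $E$ acts on functions of $c,t,P$ as $nP\,\partial/\partial P$.

We first remove the $\alpha_i$. By \eqref{normal} the Hamiltonian vector field of $f(c,t,P)$ with respect
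to $\pi$ is
\[
X_f=\sum_i\nabla_i(f)\,H_i,\qquad
\nabla_i=\frac{\partial}{\partial t_i}-n\alpha_iP\frac{\partial}{\partial P}.
\]
In particular $H_i=X_{t_i}$ preserves $\pi$. Using \eqref{lie} we obtain
\[
0=L_{X_f}\pi=\sum_{i,j}\nabla_j\nabla_i(f)\,H_j\wedge H_i .
\]
Hence the $\nabla_i$ commute. By the Frobenius theorem there is an analytic function $P'(c,t,P)$ with
$\nabla_iP'=0$ for all $i$, and $P'=P$ for $t=0$. On the hyperplane $P=0$ we have
$\nabla_i=\partial/\partial t_i$, so $P'$ vanishes there. Thus $P'=uP$ with $u$ analytic and $u(0)=1$.

Replace the coordinate $p$ by $p'=u^{1/n}p$. This change is tangent to the identity. Since $u$ is
$\Ll$-invariant, the brackets with elements of $\Ll$ stay linear. So $\pi$ has the form \eqref{normal} in
the new coordinates as well. But now $P(x,p')=P'$ has zero Hamiltonian vector field. As
$X_P=-nP\sum_i\alpha_iH_i$, all new $\alpha_i$ are zero.

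We may therefore assume that $\pi=\pi_0+\beta$. The $H_i$ commute and annihilate the $\beta_{ij}$, so
$[\beta,\beta]=0$. The Jacobi identity then gives $\delta\beta=0$. This says that the form
$\sum\beta_{ij}\,dt_i\wedge dt_j$, with parameters $c$ and $P$, is closed. By the Poincar\'e lemma there is
a vector field $Y=\sum_i\gamma_iH_i$, with analytic functions $\gamma_i(c,t,P)$, such that
$L_Y\pi_0=\delta Y=\beta$. Also $L_Y\beta=0$, because $Y$ commutes with the $H_i$ and annihilates the
$\beta_{ij}$. Since $Y(0)=0$, its flow $\phi_s$ is defined near $0$ for $0\le s\le 1$. We have
$\frac{d}{ds}\phi_s^*\pi_0=\phi_s^*\beta=\beta$, and hence $\phi_1^*\pi_0=\pi$.
\end{proof}

\section{Perfect Lie algebras with abelian radical}

Now let $K=\C$ and $\Lg=\Ll\ltimes V$, with $\Ll$ semisimple and $V\neq 0$ abelian. Let $L$ be the simply
connected group of $\Ll$. By Lemma \ref{formal} and \eqref{hs}, the Lie algebra $\Lg$ is degenerate if
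there is a homogeneous cocycle $\Phi\in C^2$ of degree at least $2$ with $[\Phi,\Phi]=0$ and
$\Phi\notin\delta C^1$. We begin with two general restrictions.

\begin{prop}\label{red}
If $V$ is reducible, then $\Lg$ is degenerate.
\end{prop}

\begin{proof}
Write $W=W_1\oplus W_2$ with nonzero submodules, and let $E_1,E_2$ be their Euler vector fields. Then
$\Phi=E_1\wedge E_2$ has degree $2$ and weight $0$, and $\delta\Phi=[\Phi,\Phi]=0$. Assume that
$\Phi=\delta Y$. We may take $Y$ of degree $2$ and weight $0$, so $Y=\sum_a x_aB_ap$ with endomorphisms
$B_a$ of $W$. Let $B_a'$ and $B_a''$ be the two diagonal blocks of $B_a$. In $\Phi=\delta Y$ we compare the
terms which lie in $W_1\otimes W_2$ and are bilinear in $(p_1,p_2)$. This gives
\[
{\rm id}=\sum_a\bigl(B_a'\otimes e_a-e_a\otimes B_a''\bigr)\quad\text{on }W_1\otimes W_2 .
\]
The right hand side has trace zero, since $\Ll$ is semisimple. This is a contradiction.
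\end{proof}

\begin{prop}\label{preh}
If $L\times\C^*$ has no open orbit in $W$, where $\C^*$ acts by scalars, then $\Lg$ is degenerate.
\end{prop}

\begin{proof}
Since $L$ has no nontrivial characters, every rational invariant on $W$ is a quotient of polynomial
invariants. If the invariants had transcendence degree at most $1$, then $L\times\C^*$ would have an open
orbit by Rosenlicht's theorem. So there are algebraically independent homogeneous invariants
$f_1,f_2\in\C[W]$.

Let $J$ be the ideal of $2\times 2$ minors of their Jacobian matrix. The critical values of $(f_1,f_2)$ lie
on a curve. By the Nullstellensatz $J$ contains a nonzero polynomial $h$ in $f_1,f_2$. By Cramer's rule
there is a polynomial vector field $X$ on $W$ with $X(f_1)=0$ and $X(f_2)=h$. Its projection to the
invariant vector fields has the same property. Taking a homogeneous component and multiplying by $f_1$,
we obtain an invariant homogeneous $X$ of positive degree with $X(f_1)=0$ and $X(f_2)\neq 0$.

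Put $\Phi=E\wedge X$, with the Euler vector field $E$ of $W$. It does not depend on $x$, so $\delta\Phi=0$.
Since $[E,X]$ is a multiple of $X$, we have $[\Phi,\Phi]=0$. Every coboundary vanishes on $(df_1,df_2)$ by
\eqref{delta}, whereas $\Phi(df_1,df_2)=\deg(f_1)f_1X(f_2)\neq 0$.
\end{proof}

The irreducible modules with an open orbit are classified in \cite{SAK}. For simple $\Ll$ the nontrivial
ones are as follows, up to automorphisms of $\Ll$. There are five series: the natural modules of $\Lsl_n$,
$\Lso_n$ and $\Lsp_n$, and the $\Lsl_n$-modules $S^2\C^n$ for $n\ge 3$ and $\Lambda^2\C^n$ for $n\ge 4$.
There are fourteen further modules, which we call {\it sporadic}:
\begin{itemize}
\item[(1)] $S^3\C^2$ for $\Lsl_2$, and $\Lambda^3\C^n$ for $\Lsl_n$ with $n=6,7,8$;
\item[(2)] the $14$-dimensional summand of $\Lambda^3\C^6$ for $\Lsp_6$;
\item[(3)] the spin or half-spin module of $\Lso_n$ with $n=7,9,10,11,12,14$;
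\item[(4)] the modules of dimension $7$, $27$, $56$ for $G_2$, $E_6$, $E_7$.
\end{itemize}
The natural module of $\Lsl_n$ was treated above for $n\ge 3$, and $\Lsl_2=\Lsp_2$. We turn to the other
four series. The cocycles in the next proof are the Poisson counterparts of defining relations of
infinitesimal Hecke algebras, see \cite{EGG}.

\begin{prop}\label{orth}
The Lie algebras $\Lso_n\ltimes\C^n$ for $n\ge 3$, and $\Lsp_n\ltimes\C^n$ for even $n\ge 2$, are degenerate.
\end{prop}

\begin{proof}
Identify $V$ with $W$ by the invariant form, which satisfies $\langle v,w\rangle=\ep\langle w,v\rangle$,
and identify $\Ll$ with $\Ll^*$ by the trace form. Put $e=1$ if $\ep=1$, and $e=0$ if $\ep=-1$. The form
$b_j(v,w)=\langle v,x^jw\rangle$ is skew-symmetric for $j\equiv e \pmod 2$, and symmetric otherwise. So
\[
\Phi=b_{e+2}+\tfrac12\tr(x^2)\,b_e
\]
lies in $C^2$. It has degree $e+2$, and it is nonzero, as one sees by taking for $x$ a matrix with
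eigenvalues $1,-1,0,\ldots,0$. It does not depend on $p$. Hence $[\Phi,\Phi]=0$, and $\Phi$ has weight $-2$.
All weights in $C^1$ are at least $-1$, so $\Phi\notin\delta C^1$.

It remains to show that $\delta\Phi=0$. For $u\in V$ let $D_u$ be the derivative with respect to $x$ in the
direction of the element $y\mapsto u\langle p,y\rangle-\ep p\langle u,y\rangle$ of $\Ll$. By \eqref{delta},
$\delta\Phi(u,v,w)$ is a constant multiple of the alternation of $D_u\Phi(v,w)$ in $u,v,w$. We have
$D_u\tr(x^2)=4b_1(p,u)$ and
\[
D_ub_j(v,w)=\sum_{i+k=j-1}\bigl(b_i(v,u)b_k(p,w)-\ep\, b_i(v,p)b_k(u,w)\bigr).
\]
A term containing a symmetric form in two of the vectors $u,v,w$ has zero alternation. For $j=e$ no term is
left. For $j=e+2$ we are left with
\[
b_e(v,u)b_1(p,w)+b_1(p,v)b_e(u,w),
\]
whose alternation is $-2\Alt(T)$ for $T=b_1(p,u)b_e(v,w)$. The second summand of $\Phi$ contributes
$2\Alt(T)$, so the sum is zero.
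\end{proof}

For the last two series we use the dynamical $r$-matrix of Etingof--Varchenko \cite{ETV} and
Alekseev--Meinrenken \cite{ALM}. Let $\Ll=\Lsl_n$, identified with its dual, and let
$\Omega\in\Lambda^3\Ll$ correspond to the form $\tr(y_1[y_2,y_3])$. Put
\[
g(s)=\frac12\coth\frac s2-\frac1s ,
\]
and let $r(x)\in\Lambda^2\Ll$ correspond to the skew-symmetric operator $\kappa\,g(\ad x)$. Their result
says that for a suitable constant $\kappa\neq 0$
\begin{equation}\label{yb}
\sum_a e_a\wedge\frac{\partial r}{\partial x_a}+\frac12[r,r]\quad\text{is a constant multiple of }\Omega .
\end{equation}
The value of $\kappa$ depends on normalizations and will not matter.

\begin{prop}\label{sym}
The Lie algebras $\Lsl_n\ltimes S^2\C^n$ for $n\ge 3$, and $\Lsl_n\ltimes\Lambda^2\C^n$ for $n\ge 4$, are
degenerate.
\end{prop}

\begin{proof}
We take for $W$ the space of matrices $p=(p_{ab})$ with $p^T=\ep p$, with the action $y\cdot p=yp+py^T$.
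The homomorphism $e_a\mapsto\rho_a$ extends to a map $\rho$ from $\Lambda\Ll$ to polyvector fields on $W$.
For $q\in W$ the vector field $\rho(y)$ sends the linear function $\tr(qp)$ to $-2\tr(ypq)$. So the value of
$\rho(\Omega)$ on three such functions is a multiple of $\tr(pq_1[pq_2,pq_3])$. Transposition shows that
$\tr(pq_1pq_2pq_3)=\tr(pq_1pq_3pq_2)$, and hence $\rho(\Omega)=0$. Applying $\rho$ to \eqref{yb} we see that
$\pi=\pi_0+\rho(r)$ is an analytic Poisson structure, after replacing $\kappa$ by $-\kappa$ if necessary.
It has linear part $\pi_0$, and its other Taylor terms lie in $C^2$ and have weight $0$.

Assume that $\pi$ is formally linearizable. By Lemma \ref{formal} its lowest nonlinear term is $\delta Y$ for
some homogeneous $Y\in C^1$ of weight $0$. The flow of $-Y$ removes this term. It is equivariant, fixes $x$
and is linear in $p$, so the remaining terms again lie in $C^2$ and have weight $0$. Repeating the argument,
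we find that $\pi$ is linearized by a substitution
\begin{equation}\label{gauge}
(x,p)\mapsto(x,A(x)p),
\end{equation}
where $A$ is an equivariant formal series with values in ${\rm End}(W)$ and $A(0)={\rm id}$.

To exclude this we pass to the Dirac bracket on the slice where $x={\rm diag}(\la_1,\ldots,\la_n)$. Let
$x_{ij}$ be the linear function on $\Ll^*$ given by the matrix unit $E_{ij}$, and define on the slice
\[
\{F,G\}'=\{F,G\}-\sum_{i\neq j}\frac{\{x_{ij},F\}\{x_{ji},G\}}{\la_i-\la_j}.
\]
Here we allow the differences $\la_i-\la_j$ as denominators of formal series. The expression vanishes for
$F=x_{kl}$ with $k\neq l$, so it depends only on the restrictions of $F$ and $G$ to the slice. The substitution
\eqref{gauge} fixes $x$. Hence it transforms the bracket $\{\, ,\}'$ of $\pi$ into that of $\pi_0$.

For diagonal $x$ we have $r(x)=\kappa'\sum_{i\neq j}g(\la_i-\la_j)E_{ij}\otimes E_{ji}$ with
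$\kappa'\neq 0$. Since $\rho(E_{ij})(p_{ab})=-\delta_{ai}p_{jb}-\delta_{bi}p_{aj}$, we obtain
\begin{equation}\label{dirac}
\{p_{ab},p_{cd}\}'=(f_{ac}+f_{bd})\,p_{ad}p_{cb}+(f_{ad}+f_{bc})\,p_{ac}p_{bd}.
\end{equation}
Here $f_{ii}=0$ and $f_{ij}=f(\la_i-\la_j)$ for $i\neq j$, with the odd function $f(s)=\kappa'g(s)-1/s$ in the
case of $\pi$, and $f(s)=-1/s$ in the case of $\pi_0$. In both cases $\{\la_i,\la_j\}'=0$, and
$\{\la_i,p_{ab}\}'$ is a constant multiple of $p_{ab}$.

On the slice $A(x)$ commutes with the diagonal torus. The weights of $W$ have multiplicity one, so
\eqref{gauge} multiplies each $p_{ab}$ by an invertible series in $\la$. Consider the coefficient of
$p_{13}p_{24}$ in $\{p_{12},p_{34}\}'$ and the coefficient of $p_{12}p_{34}$ in $\{p_{13},p_{24}\}'$. Such a
rescaling multiplies them by mutually inverse factors. So their product is invariant, and by \eqref{dirac}
it equals $f_{14}^2-f_{23}^2$. For $S^2\C^3$ we use the monomials $p_{11}p_{23}$ and $p_{12}p_{13}$ instead,
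and obtain $2(f_{13}^2-f_{12}^2)$. In either case the two arguments of $f$ are independent variables.
Comparing $\pi$ with $\pi_0$, we conclude that
\[
\Bigl(\kappa'g(s)-\frac1s\Bigr)^2-\frac1{s^2}
\]
is constant. This is impossible, because the meromorphic function $g$ has a pole at a nonzero point.
\end{proof}

\begin{thm}\label{class}
Let $\Lg=\Ls\ltimes V$ be a complex perfect Lie algebra with $\Ls$ simple and $V\neq 0$ abelian. Assume that
$V$ is not one of the fourteen sporadic modules, which is automatic if $\Ls$ has rank at least $8$. Then the
following are equivalent:
\begin{itemize}
\item[$(a)$] $\Lg$ is formally non-degenerate.
\item[$(b)$] $\Lg$ is analytically non-degenerate.
\item[$(c)$] $H^2(\Lg,S\Lg)=0$.
\item[$(d)$] $\Lg\cong\saff(n)$ for some $n\ge 3$.
\end{itemize}
\end{thm}

\begin{proof}
By Corollary \ref{rigid} and Theorem \ref{analytic}, $(d)$ implies the other three conditions. By Lemma
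\ref{formal}, $(c)$ implies $(a)$. If $(a)$ or $(b)$ holds, then $\Lg$ is not degenerate. By Propositions
\ref{red} and \ref{preh} the module $W$ is irreducible and has an open orbit. It is nontrivial since $\Lg$ is
perfect, so it belongs to one of the five series. Propositions \ref{orth} and \ref{sym} leave only the natural
module of $\Lsl_n$ with $n\ge 3$.
\end{proof}

\section{Lie algebras with several affine blocks}

Let $K$ be $\R$ or $\C$ again. Let $\Ls$ be semisimple or zero, let $\Lz$ be abelian, and let
$n_1,\ldots,n_m\ge 3$. Given a linear map $\chi=(\chi_1,\ldots,\chi_m)\colon\Lz\to K^m$, we form
\[
\Lg=(\Ls\oplus\Lz\oplus\Lsl_{n_1}\oplus\cdots\oplus\Lsl_{n_m})\ltimes(K^{n_1}\oplus\cdots\oplus K^{n_m}).
\]
On the block $K^{n_i}$ the summand $\Lsl_{n_i}$ acts naturally, $\Lz$ acts by the scalar $\chi_i$, and all
other summands act trivially. Let $Q$ be the cokernel of $\chi$.

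\begin{thm}
The Lie algebra $\Lg$ is formally non-degenerate if and only if one of the following conditions holds:
\begin{itemize}
\item[$(a)$] $\Lg$ is isomorphic to $\Ls$, $\Ls\oplus K$, $\Ls\oplus\aff(n_1)$ or $\Ls\oplus\saff(n_1)$.
\item[$(b)$] $\Ls=0$, $\chi$ is injective, $\dim Q\le 1$, and there is no nontrivial relation
$\sum_i k_i\chi_i=0$ with integers $k_i\ge 0$.
\end{itemize}
\end{thm}

\begin{proof}
Let $C_i$, $\CA_i$, $E_i$, $P_i$ be the objects of Section $3$ for $\saff(n_i)$. The complex of $\Lg$ is
\[
C=\Lambda\Lz^*\otimes S(\Lz)\otimes S(\Ls)^{\Ls}\otimes C_1\otimes\cdots\otimes C_m .
\]
Replacing each $C_i$ by $\CA_i$ gives a subcomplex which agrees with $C$ in cohomological degrees at most $2$.
So it has the same $H^2$. The algebra $\Lz$ acts diagonalizably on the complex and trivially on its
cohomology, so we may pass to $\Lz$-invariants. This means that we keep only the monomials $\prod_iP_i^{k_i}$
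with $\sum_ik_in_i\chi_i=0$. On the invariants the differential is the sum of the de Rham differentials in the
variables $t$ and the Koszul differential on $S(\Lz)\otimes\Lambda(E_1,\ldots,E_m)$, which sends $z\in\Lz$ to
$\sum_i\chi_i(z)E_i$. The cohomology of this Koszul complex is $S(\ker\chi)\otimes\Lambda Q$. Hence
\[
H^2(\Lg,S\Lg)\cong Z\otimes\Lambda^2(\Lz^*\oplus Q),
\]
where $Z$ is the tensor product of $S(\Ls)^{\Ls}$, $S(\ker\chi)$ and the span of the above monomials.

The elements of $\Lz^*$ are constant vector fields, and those of $Q$ are represented by linear combinations
of the $E_i$. All these vector fields commute. So $H^2(\Lg,S\Lg)$ has a basis represented by homogeneous
bivectors $\Phi=f\,Y_1\wedge Y_2$ with $[Y_1,Y_2]=0$, and these satisfy $[\Phi,\Phi]=0$. By Lemma \ref{formal},
$\Lg$ is formally non-degenerate if and only if none of them has degree at least $2$.

If $Z\neq K$, then $Z$ has elements of arbitrarily large degree, and the condition is
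$\dim\Lz+\dim Q\le 1$. This inequality is equivalent to $(a)$. If $Z=K$, the condition is $\dim Q\le 1$.
Together with $Z=K$ this is $(b)$.
\end{proof}

\begin{ex}
Let $\Ls=0$, $m=2$, $\Lz=K$ and $\chi=(1,\la)$. Then $\Lg$ is formally non-degenerate unless $\la$ is a
rational number $\le 0$. The pair $\{\la,\la^{-1}\}$ is an isomorphism invariant, so we obtain a continuous
family of non-solvable, formally non-degenerate Lie algebras.
\end{ex}

For perfect Lie algebras with abelian radical, the cases which remain are the fourteen sporadic modules and
the irreducible prehomogeneous modules of non-simple semisimple Lie algebras. We know of no example with
non-abelian radical. So we ask:

\begin{qu}
Is every non-degenerate complex perfect Lie algebra either semisimple or isomorphic to $\Ls\oplus\saff(n)$,
with $\Ls$ semisimple or zero and $n\ge 3$?
\end{qu}

\end{document}
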